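\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\Ex{{\mathbb E}}
\newcommand\ee{{\mathbf e}}
\newcommand\Cay{{\mathrm{Cay}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\pro{\noindent{\bf Proof: }}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Two-valued Gauss periods of large order]{Two-valued Gauss periods of large order and the Schmidt--White conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{SW02}, Schmidt and White conjectured a classification of two-weight irreducible cyclic codes. In terms of graphs, it says that if the subgroup of index $N$ of $\F_q^\ast$ is the connection set of a strongly regular Cayley graph on $\F_q$, then the graph is a subfield example, a semiprimitive example, or one of eleven exceptions. We prove that for every $\varepsilon>0$ there are only finitely many exceptions with $N\ge q^{\varepsilon}$. The result is unconditional, effective, and uniform in the characteristic. More precisely, every exception with $q$ large satisfies
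\[
(\log q)^{1/4}\ll \log N\ll \log q\cdot\frac{(\log\log\log q)^2}{\log\log q}.
\]
Between these bounds the conjecture remains open. The main step is an asymptotically sharp bound on the power of the characteristic modulo which all Gauss periods of order $N$ can be congruent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A regular graph, neither complete nor edgeless, is {\it strongly regular} if the number of common neighbors of two distinct vertices depends only on whether they are adjacent. Equivalently, its adjacency matrix has exactly two eigenvalues on the orthogonal complement of the all-one vector. These two {\it restricted eigenvalues} are integers, except possibly when the graph has $v$ vertices and valency $(v-1)/2$; see \cite[Chapter~9]{BH12}.

Let $p$ be a prime, $q=p^f$, and $N>1$ a divisor of $q-1$. Let $C_0^{(N,q)}$ be the subgroup of index $N$ of $\F_q^\ast$. When $-1\in C_0^{(N,q)}$, we write $\Cay(\F_q,C_0^{(N,q)})$ for the graph on $\F_q$ in which $x$ and $y$ are joined whenever $x-y\in C_0^{(N,q)}$. Its restricted eigenvalues are the Gauss periods of order $N$. So it is strongly regular precisely when these periods take two values. This is known to happen in two infinite families:
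\begin{itemize}
\item[(1)] the {\it subfield examples}, where $C_0^{(N,q)}\cup\{0\}$ is a subfield of $\F_q$;
\item[(2)] the {\it semiprimitive examples}, where $-1$ is a power of $p$ modulo $N$ \cite{BMW82}.
\end{itemize}
We call the pair $(q,N)$ {\it exceptional} if $\Cay(\F_q,C_0^{(N,q)})$ is strongly regular and belongs to neither family.

\begin{conjecture}\label{conj:SW}{\em (\cite{SW02})}
The exceptional pairs are exactly
\begin{gather*}
(3^5,11),\ (5^9,19),\ (3^{12},35),\ (7^9,37),\ (11^7,43),\ (17^{33},67),\\
(3^{53},107),\ (5^{18},133),\ (41^{81},163),\ (3^{144},323),\ (5^{249},499).
\end{gather*}
\end{conjecture}

The conjecture was first stated as a classification of two-weight irreducible cyclic codes. It would also determine the subgroups of a Singer group whose point orbits are two-intersection sets. We refer to \cite[Section~4]{MWX} for these translations. Gauss periods with few values are also the input for many constructions of strongly regular graphs from unions of cyclotomic classes. Several infinite families grow out of the eleven pairs above \cite{MWX}. Momihara \cite{M18} and Momihara and Xiang \cite{MX} obtained graphs of negative Latin square type from the three-valued Gauss periods attached to cyclic arcs of Singer type.

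Conjecture~\ref{conj:SW} has been verified in some special cases. Schmidt and White \cite{SW02} treated the case where $\langle p\rangle$ has index $2$ in $(\Z/N\Z)^\times$, assuming the generalized Riemann hypothesis. For prime $N$, Aubry and Langevin \cite{AL} removed that hypothesis at the cost of one possible further exception. Recently Feng, Hollmann, Li and Xiang \cite{FHLX} used the classification of finite simple groups to settle the case where the code has permutation automorphisms other than the standard ones. An exceptional graph has diameter two, so $N<q^{1/2}$. We know of no earlier finiteness theorem for a range $N\ge q^\varepsilon$ with $\varepsilon<1/2$. Our main result gives one for every $\varepsilon>0$.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $C$ with the following property. If $K\ge 3$ and $(q,N)$ is an exceptional pair with $N\ge q^{1/K}$, then
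\[
\log\log q\le CK(\log K)^2.
\]
In particular, for every $\varepsilon>0$ there are only finitely many exceptional pairs with $N\ge q^\varepsilon$.
\end{theorem}

No assumption is made on $p$, on $f$, on the factorization of $N$, or on the index of $\langle p\rangle$. Thus, up to finitely many exceptions, the two families above contain all strongly regular graphs $\Cay(\F_q,C_0^{(N,q)})$ of valency at most $q^{1-\varepsilon}$. Equivalently, they give all the corresponding two-weight codes with $q$ codewords and length at most $q^{1-\varepsilon}$.

The opposite end of the range is much easier. It follows by extending the class number argument of the index $2$ case.

\begin{theorem}\label{thm:small}
Every exceptional pair satisfies $\log q\ll(\log N)^4$. In particular, there are only finitely many exceptional pairs for which $\langle p\rangle$ has a given index in $(\Z/N\Z)^\times$.
\end{theorem}

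The proof of Theorem~\ref{thm:main} rests on a structure theorem, Theorem~\ref{thm:struct}, which does not need the Gauss periods to be two-valued. It has the following consequence.

\begin{theorem}\label{thm:div}
Let $\varepsilon>0$ and let $q$ be large in terms of $\varepsilon$. Suppose that the Gauss periods of order $N$ of $\F_q$ are all congruent modulo $p^\theta$, where $\theta\ge0$ is an integer, and put $n=q/p^{2\theta}$. Then one of the following holds:
\begin{itemize}
\item[(1)] $N\le n^2q^{\varepsilon}$;
\item[(2)] $-1$ is a power of $p$ modulo some divisor $N'$ of $N$ with $N'\ge Nq^{-\varepsilon}$.
\end{itemize}
\end{theorem}

The exponent $2$ in (1) is best possible. A cyclic $m$-arc of Singer type in $\mathsf{PG}(2,Q)$ gives Gauss periods of order $N=(Q^2+Q+1)/m$ of $\F_{Q^3}$ with values $-m$, $-m+Q$, $-m+2Q$; see \cite[Sections~2 and 3]{MX}. Here $n=Q$ and $N>n^2/m$. Alternative (2) is needed because of the semiprimitive examples, for which $n=1$.

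We sketch the proof of Theorem~\ref{thm:main}. As in \cite{SW02}, Stickelberger's theorem shows that the base $p$ digits of every fraction $a/N$ are nearly balanced. We choose $a$ at random so that a long initial run of digits is small. Balance can then be restored only if some later digits are biased as well, and this forces a power of $p$ to satisfy a congruence modulo $N$ with few terms. A resultant argument then shows that most of $N$ divides a small value of a polynomial whose roots lie on a circle. Finally, a Pad\'e approximation shows that for two-valued Gauss periods this happens only in the subfield examples.

The paper is organized as follows. Section~\ref{sec:pre} recalls Stickelberger's theorem and the parameters of an exceptional pair, and proves Theorem~\ref{thm:small}. Section~\ref{sec:res} studies congruences with few terms. Section~\ref{sec:digits} proves the structure theorem and Theorem~\ref{thm:div}, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclu} describes what remains open.

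\section{Preliminaries}\label{sec:pre}

All implied constants are absolute. They are effective except in Theorem~\ref{thm:small}. For real $x$ we write $\ee(x)=\exp(2\pi ix)$, $\{x\}$ for the fractional part of $x$, and $\|x\|$ for the distance from $x$ to $\Z$. For a polynomial $A$, we write $\|A\|_1$ for the sum of the absolute values of its coefficients.

\subsection{Gauss periods and Stickelberger's theorem}
Let $\omega$ be a primitive element of $\F_q$ and $\psi$ the canonical additive character. The {\it Gauss periods of order $N$} are the numbers $\eta_i=\sum_{x\in C_0^{(N,q)}}\psi(\omega^ix)$, $0\le i\le N-1$. Their sum is $-1$. If $\chi$ is a nontrivial multiplicative character with $\chi^N=1$, then the Gauss sum $G(\chi)=\sum_{x\ne0}\chi(x)\psi(x)$ has absolute value $\sqrt q$, and
\begin{equation}\label{eq:gauss}
G(\chi)=\sum_{i=0}^{N-1}\chi(\omega^i)\eta_i,\qquad
N\eta_i+1=\sum_{\chi^N=1,\ \chi\ne1}\chi(\omega^{-i})G(\chi).
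\end{equation}
Put $\beta(x)=1-2\{x\}$ for $x\notin\Z$ and $\beta(x)=0$ for $x\in \Z$. Define an odd function on $\Z/N\Z$ by
\[
X(a)=\sum_{j=0}^{f-1}\beta\Big(\frac{ap^j}{N}\Big).
\]

\begin{theorem}\label{thm:stick}{\em (Stickelberger; see \cite[Section~11.2]{BEW})}
Let $v_p$ be any extension of the $p$-adic valuation to the algebraic numbers, with $v_p(p)=1$. There is a character $\chi$ of $\F_q^\ast$ of order $N$ such that
\[
v_p(G(\chi^{-a}))=\sum_{j=0}^{f-1}\Big\{\frac{ap^j}{N}\Big\}=\frac{f-X(a)}{2},\qquad 1\le a\le N-1.
\]
\end{theorem}

\begin{lemma}\label{lem:X}
Suppose that the $\eta_i$ are all congruent modulo $p^\theta$, and put $h=f-2\theta$. Then $|X(a)|\le h$ for all $a$. Moreover, if $\mathcal O$ is the set of Dirichlet characters $\chi$ modulo $N$ with $\chi(p)=1$ and $\chi(-1)=-1$, then
\begin{equation}\label{eq:L}
\sum_{\chi\in\mathcal O}|L(1,\chi)|^2\le\frac{\pi^2\phi(N)h^2}{4f^2}.
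\end{equation}
\end{lemma}
\pro
By \eqref{eq:gauss}, $p^\theta$ divides the Gauss sums in Theorem~\ref{thm:stick}. Hence $X\le h$, and $|X|\le h$ since $X$ is odd.

Put $\widehat X(y)=N^{-1}\sum_{a}X(a)\ee(-ay/N)$. The corresponding transform of $a\mapsto\beta(a/N)$ is $-iN^{-1}\cot(\pi y/N)$ for $y\ne0$. For odd $\chi$ we have $L(1,\chi)=\frac{\pi}{2N}\sum_{y=1}^{N-1}\chi(y)\cot(\pi y/N)$. Therefore
\[
\sum_{y}\chi(y)\widehat X(y)=-\frac{2if}{\pi}L(1,\chi)\qquad\mbox{for }\chi\in\mathcal O.
\]
By orthogonality, the squared absolute values of the left-hand sides add up to at most $\phi(N)\sum_y|\widehat X(y)|^2\le\phi(N)h^2$.
\qed

\subsection{The parameters of an exceptional pair}
Parts (1) and (2) of the next lemma restate the necessary conditions of Schmidt and White \cite{SW02}. Part (4) is Turyn's self-conjugacy argument \cite{T65}.

\begin{lemma}\label{lem:para}
Let $(q,N)$ be exceptional. Then the two values of the Gauss periods are integers which differ by $p^\theta$, where $h=f-2\theta\ge1$. With $n=p^h$, there are positive integers $k,\ell,\lambda$ such that the following hold:
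\begin{itemize}
\item[(1)] $N=n\ell+k=\lambda\ell^2+\ell+1$ and $n\ge\ell$.
\item[(2)] $\ell\equiv\pm p^\theta$, $k\equiv\mp p^{f-\theta}$ and $k^2-k+\lambda\equiv0\pmod N$.
\item[(3)] $\ell\ge2$, $\lambda\ge2$, and $\ell$ is not a power of $p$.
\item[(4)] If $N'\,|\,N$ and $-1$ is a power of $p$ modulo $N'$, then $N/N'\ge\sqrt n$.
\end{itemize}
\end{lemma}
\pro
The case $N=2$ is semiprimitive, so $N\ge3$ and the two values $\eta,\eta'$ are integers. Let $\eta$ occur $k$ times. As $p\nmid N$, we may name the values so that $p\nmid k$. Put $\Delta=\eta-\eta'$. By \eqref{eq:gauss},
\[
G(\chi)=\Delta\sum_{i:\,\eta_i=\eta}\chi(\omega^i).
\]
So $n=q/\Delta^2$ is an algebraic integer, and $\Delta=\pm p^\theta$. Since $-1$ is not a power of $p$ modulo $N$, the set $\mathcal O$ is not empty. Since $L(1,\chi)\ne0$, \eqref{eq:L} gives $h\ge1$.

Parseval's identity gives $k(N-k)=n(N-1)$. Hence $N-k=n\ell$ and $N-1=k\ell$ for an integer $\ell$, and $\ell\ge2$ because $n>1$. Put $\lambda=k-n$. Then $k=\lambda\ell+1$ and $n=\lambda(\ell-1)+1$. This gives $\lambda\ge1$, part (1), and $k^2-k+\lambda=\lambda N$. From $N\eta'+k\Delta=-1$ we get $k\Delta\equiv-1\equiv k\ell\pmod N$, which gives the rest of (2).

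Suppose that $\ell=p^d$, and put $f_0=h+2d$. Then
\[
N=\frac{n\ell^2-1}{\ell-1}=\frac{p^{f_0}-1}{p^d-1}>p^{f_0/2}.
\]
So $d\,|\,f_0$, and $f_0=\ord_N(p)$ divides $f$. A period of the base $p$ expansion of $1/N$ consists of $d$ digits $p-1$ and $f_0-d$ zeros. Thus $X(1)=(f/f_0)(f_0-2d)=hf/f_0$. By Lemma~\ref{lem:X}, $f=f_0$. But then $C_0^{(N,q)}=\F_{p^d}^\ast$, a contradiction. If $\lambda=1$, then $\ell=n$ is a power of $p$. This proves (3).

Part (4) is clear for $N'\le2$, since $N>2n$. Let $N'\ge3$. Then $f$ is even, and $X(a)=X(-a)=0$ for all multiples $a$ of $N/N'$. By Theorem~\ref{thm:stick} and \eqref{eq:gauss}, the Gauss periods of order $N'$ are congruent modulo $p^{f/2}$ and are not all equal. Each is a sum of $N/N'$ terms equal to $\eta$ or $\eta'$. Hence $p^{f/2}\le p^\theta N/N'$.
\qed
\vspace{0.3cm}

\noindent{\bf Proof of Theorem~\ref{thm:small}:}
We have $|\mathcal O|=\phi(N)/(2\,\ord_N(p))\ge\phi(N)/(2f)$ and $h\log p<\log N$. All nonprincipal characters modulo $N$, with at most one exception, satisfy $|L(1,\chi)|\gg1/\log N$ \cite[Theorem~11.4 and Corollary~11.8]{MV}. If $|\mathcal O|\ge2$, then \eqref{eq:L} gives $f\ll h^2(\log N)^2$, and so $\log q\ll(\log N)^4$.

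If $|\mathcal O|=1$, we use Siegel's bound $L(1,\chi)\gg N^{-1/4}$ \cite[Theorem~11.14]{MV}. Now \eqref{eq:L} gives $\phi(N)\le2f\ll N^{1/2}(\log N)^2$. This bounds $N$, and hence also $f$ and $p$.

The last assertion follows because $\phi(N)$ is at most $f$ times the index of $\langle p\rangle$.
\qed

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:vaaler}
Let $Z$ be a real random variable and $H$ a positive integer. If $|\Ex\,\ee(mZ)|\le H^{-2}$ for $1\le m\le H$, then $\Ex\,\beta(Z)\ge-3/H$.
\end{lemma}
\pro
By Vaaler's approximation of the sawtooth function \cite[Chapter~1]{Mon}, there is a real trigonometric polynomial $T\le\beta$ of degree at most $H$ whose constant term is $-1/(H+1)$ and whose other coefficients have absolute value at most $1$. Then $\Ex\,T(Z)\ge-1/(H+1)-2/H$.
\qed

\begin{lemma}\label{lem:poly}
\begin{itemize}
\item[(1)] Let $B\in\R[x]$ be nonzero and let $c>0$. If $|B(z)|=c$ for more than $2\deg B$ points $z$ of the unit circle, then $B=\pm cx^i$ for some $i$.
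\item[(2)] Let $A,E\in\Z[x]$, where $A\ne0$ has leading coefficient $c$, and let $\deg E<\deg A+M$ with $M\ge1$. Then $c^ME=AS+R$ for some $S,R\in\Z[x]$ with $\deg R<\deg A$ and $\|S\|_1,\|R\|_1\le(2\|A\|_1)^M\|E\|_1$.
\end{itemize}
\end{lemma}
\pro
(1) The polynomial $x^{\deg B}(B(x)B(1/x)-c^2)$ has degree at most $2\deg B$, so it vanishes identically. Hence $B$ is a unit of $\R[x,1/x]$, that is, a monomial.

(2) Start from $(S,R)=(0,E)$ and perform $M$ steps of long division. Each step has the form $(S,R)\mapsto(cS+ax^j,\,cR-ax^jA)$, where $a$ is a coefficient of $R$. It multiplies $\max(\|S\|_1,\|R\|_1)$ by at most $2\|A\|_1$.
\qed

\section{Congruences with few terms}\label{sec:res}

For an integer $M$ with $1\le M\le f$, we use the following notation in the rest of the paper:
\begin{equation}\label{eq:M}
f=Mu+r\ \ (0\le r<M),\qquad P=p^u,\qquad F(x)=p^rx^M-1,\qquad\varrho=p^{-r/M}.
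\end{equation}
Thus $F(P)=q-1$, and the roots of $F$ are the $M$ distinct numbers $\varrho\zeta$ with $\zeta^M=1$.

The next lemma says that a congruence with few terms between powers of $p$, modulo a large divisor of $q-1$, comes from an identity between roots of unity. It is an elementary relative of the greatest common divisor bounds of \cite{BCZ,Lev}. For binomials, the use of the pigeonhole principle on the exponents appears, for example, in \cite[Lemma~2.1]{BLPZ}.

\begin{lemma}\label{lem:res}
Let $N_0\,|\,(q-1)$. Suppose that $\sum_ic_ip^{j_i}\equiv0\pmod{N_0}$, where the $c_i$ and $j_i$ are integers, $0\le j_i\le2f$, and $\Gamma=\sum_i|c_i|\ge1$. Let $1\le M\le f$ and $0\le\delta\le1/2$, and let $\nu_i$ be integers with $|Mj_i/f-\nu_i|\le\delta$. Then $F$ has a divisor $g$ in $\Z[x]$ such that
\begin{itemize}
\item[(1)] $\gcd(N_0,g(P))\ge N_0/(q^{2\delta}\,\Gamma^Mp^{4Mr})$; and
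\item[(2)] $\sum_ic_ip^{j_i-\nu_if/M}\zeta^{\nu_i}=0$ for every root $\varrho\zeta$ of $g$.
\end{itemize}
\end{lemma}
\pro
We have $0\le\nu_i\le2M$. The integers
\[
r_i=j_i-\nu_iu=(j_i-\nu_if/M)+\nu_ir/M
\]
lie in an interval of length $2\delta f/M+2r$. Let $r_\ast$ be the least of them, and put $A(x)=\sum_ic_ip^{r_i-r_\ast}x^{\nu_i}$. Then $A\in\Z[x]$, $\|A\|_1\le\Gamma q^{2\delta/M}p^{2r}$, and $N_0\,|\,A(P)$.

Write $F=gg'$ in $\Z[x]$, where the roots of $g$ are the common roots of $F$ and $A$. Then (2) holds, because $p^{r_i}\varrho^{\nu_i}=p^{j_i-\nu_if/M}$. If $g'=\pm1$, then (1) is clear. Otherwise the resultant $R$ of $g'$ and $A$ is a nonzero integer in the ideal $(g',A)$ of $\Z[x]$. So $Rg(P)$ is an integer combination of $F(P)$ and $A(P)$, and $N_0\,|\,Rg(P)$. The leading coefficient of $g'$ divides $p^r$, and its roots lie in the unit disc. Hence
\[
|R|\le p^{2Mr}\|A\|_1^M\le q^{2\delta}\,\Gamma^Mp^{4Mr},
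\]
which gives (1).
\qed
\vspace{0.3cm}

As a first application, we show that neither $\ell$ nor $\lambda$ can be very small.

\begin{proposition}\label{prop:large}
Let $(q,N)$ be exceptional with $N\ge q^{1/K}$, where $K\ge3$ is an integer. Then
\begin{itemize}
\item[(1)] $\min(\ell,\lambda)\ge p^{1/(2K)}$; and
\item[(2)] $\min(\ell,\lambda)\ge q^{1/(64K^2)}$ if $f\ge2^{12}K^3$.
\end{itemize}
\end{proposition}
\pro
By Lemma~\ref{lem:para}~(2), with suitable signs, $T(p^j)\equiv0\pmod N$ for each of
\[
(T,j)=(x\mp\ell,\ \theta)\qquad\mbox{and}\qquad(T,j)=(x^2\pm x+\lambda,\ f-\theta).
\]
Neither polynomial $T$ has a root $p^\rho\zeta$ with $\rho$ rational and $\zeta$ a root of unity. In the first case $\ell$ would be a power of $p$. In the second case the roots have absolute value $\sqrt\lambda$, so $(\zeta+\overline\zeta)^2=1/\lambda$ would be an algebraic integer. Both contradict Lemma~\ref{lem:para}~(3).

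Consequently, if Lemma~\ref{lem:res} is applied to $T(p^j)\equiv0\pmod N$ with $j_i=ij$ and $\nu_i=i\nu$, then $g=\pm1$. This gives
\[
q^{1/K}\le q^{2\delta}\,\Gamma^Mp^{4Mr},
\]
where $\Gamma=\ell+1\le\ell^2$ or $\Gamma=\lambda+2\le\lambda^2$, respectively. For (1), take $M=f$, $\nu=j$ and $\delta=0$. For (2), Dirichlet's approximation theorem gives $M\le16K$ and $\nu$ with $|Mj/f-\nu|\le1/(16K)$. Take $\delta=1/(8K)$. Since $p^{4Mr}\le q^{1/(4K)}$, we obtain $\Gamma^{16K}\ge q^{1/(2K)}$.
\qed

\section{Conditions for Gauss periods to be congruent modulo a high power of $p$}\label{sec:digits}

In this section $(q,N)$ need not be exceptional. We assume only that $h\ge0$ is an integer with $|X(a)|\le h$ for all $a$, and we put $n=p^h$. We fix a number $W=q^\delta>1$ such that
\begin{equation}\label{eq:W}
N\ge nW^3.
\end{equation}
In particular $\delta<1/3$. Powers of $W$ will absorb all error terms. We work under one of two conditions, in which $C_1$ and $C_2$ are sufficiently large absolute constants:
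\begin{itemize}
\item[(I)] $\displaystyle\log f\ge C_1\,\frac{\log N}{\log W}\Big(\log\frac1\delta\Big)^2$;
\item[(II)] $\min(\log p,\log W)\ge(2f)^{C_2}$.
\end{itemize}

\begin{theorem}\label{thm:struct}
Assume \eqref{eq:W}, and assume {\em (I)} or {\em (II)}. Suppose that $-1$ is not a power of $p$ modulo any divisor $N'$ of $N$ with $N'\ge N/W^2$. Then there are an integer $M$ with $1\le M\le f$ and, in the notation \eqref{eq:M}, a divisor $g$ of $F$ in $\Z[x]$ such that
\begin{equation}\label{eq:struct}
\gcd(N,g(P))\ge N/W^4\qquad\mbox{and}\qquad P^{\deg g}\le n^2W^4.
\end{equation}
Moreover, with $U=(2p^r)^{7M^4}$,
\begin{equation}\label{eq:U}
U^2\le\min(P,W)\qquad\mbox{and}\qquad P\le pW.
\end{equation}
\end{theorem}

\subsection{Fractions with small leading digits}
Put $d=h+\lfloor\delta f\rfloor$ under (I), and $d=h$ under (II). In both cases $p^d\le nW$.

\begin{proposition}\label{prop:sparse}
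Under the hypotheses of Theorem~\ref{thm:struct}, there are a divisor $N_0\ge N/W$ of $N$ and integers $m\ge1$, $0\le j<f$ and $c_0,\ldots,c_d$ such that $y=\sum_{i=0}^dc_ip^i$ satisfies
\[
mp^j\equiv y\pmod{N_0},\qquad y\ne0,\qquad y\ne\pm mp^i\ \mbox{ for all }i\in\Z.
\]
Moreover, let $t$ be the number of nonzero $c_i$, and let $\Gamma=m+\sum_i|c_i|$. Under {\em (I)} we have $t\ll\frac{\log N}{\log W}\log\frac1\delta$ and $\Gamma\ll p\delta^{-3}$. Under {\em (II)} we have $\Gamma\ll f^4$.
\end{proposition}
\pro
Put
\[
\gamma=d+1-h,\qquad\tau=\frac{\gamma}{16(d+1)},\qquad H=\lceil12f/\gamma\rceil.
\]
Under (I) we have $f\ge\delta^{-C_1}\ge3^{C_1}$. So $\gamma>\delta f\ge\sqrt f$ and $d+1\le\log_pN$, and hence
\[
1/\tau\le16\log N/\log W\le16/\delta,\qquad H\le13/\delta.
\]
Under (II) we have $\gamma=1$, $1/\tau\le16f$ and $H=12f$. In both cases $H$ and $1/\tau$ are at most $16f$. For $C_1$ and $C_2$ large, it follows that
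\begin{equation}\label{eq:sizes}
W\ge H^{\log_2f},\qquad W\ge4\pi H^4/\tau,\qquad\log_p(H^3/\tau)<\gamma/2.
\end{equation}

{\it Step 1: The modulus.} Start with $N_0=N$. As long as there is a positive integer $m\le H$ such that $p$ has smaller order modulo $N_0/\gcd(N_0,m)$ than modulo $N_0$, replace $N_0$ by $N_0/\gcd(N_0,m)$. The order divides $f$, so there are at most $\log_2f$ steps. At the end, $N_0\ge N/W\ge p^dW$. Let $f_0=\ord_{N_0}(p)$. Then $d<f_0$, and for every integer $a$,
\begin{equation}\label{eq:upper}
\sum_{j=0}^{f_0-1}\beta\Big(\frac{ap^j}{N_0}\Big)=\frac{f_0}{f}X\Big(\frac{aN}{N_0}\Big)\le h.
\end{equation}

{\it Step 2: A random residue.} Let $\xi_1,\ldots,\xi_d$ be independent random digits. Under (I), $\xi_i$ is set to $0$ with probability $1-\tau$, and is otherwise uniform on $\{0,\ldots,p-1\}$. Under (II), $\xi_i$ is uniform on $\{0,\ldots,\lfloor\tau p\rfloor\}$. In both cases $\Ex\,\xi_i\le\tau p/2$. Independently, let $b$ be uniform on $\{1,\ldots,b_0\}$, where
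\[
b_0=\lfloor\tau N_0/p^d\rfloor\ge\tau N_0/(2p^d).
\]
Put
\[
x=\sum_{i=1}^d\xi_ip^{-i},\qquad a=\lfloor xN_0\rfloor+b.
\]
Then $0<a/N_0-x\le\tau p^{-d}$. For $0\le j\le d$, the number
\[
\sum_{j<i\le d}\xi_ip^{j-i}+p^j\Big(\frac a{N_0}-x\Big)
\]
lies in $(0,1)$, equals $\{ap^j/N_0\}$, and has expectation at most $2\tau$. Therefore
\begin{equation}\label{eq:window}
\sum_{j=0}^d\Ex\,\beta\Big(\frac{ap^j}{N_0}\Big)\ge(d+1)(1-4\tau)=h+\frac{3\gamma}4.
\end{equation}
Let $J$ be the set of $j$ with $d<j<f_0$ for which
\begin{equation}\label{eq:bias}
|\Ex\,\ee(map^j/N_0)|>H^{-2}\quad\mbox{for some }m\mbox{ with }1\le m\le H.
\end{equation}
Take expectations in \eqref{eq:upper}. By Lemma~\ref{lem:vaaler}, the indices $j>d$ outside $J$ contribute at least $-3f/H\ge-\gamma/4$ in total. Each $j\in J$ contributes at least $-1$. Comparing with \eqref{eq:window}, we obtain $|J|\ge\gamma/2$.

{\it Step 3: Each $j\in J$ gives a congruence with few terms.} Let $j\in J$, choose $m$ as in \eqref{eq:bias}, and choose $y\equiv mp^j\pmod{N_0}$ with $|y|\le N_0/2$. Since $m<N_0$, we have $y\ne0$. By independence, both $\Ex\,\ee(yb/N_0)$ and $\Ex\,\ee(y\lfloor xN_0\rfloor/N_0)$ exceed $H^{-2}$ in absolute value. The first is at most $N_0/(2b_0|y|)$ in absolute value, so
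\begin{equation}\label{eq:y}
|y|\le H^2p^d/\tau.
\end{equation}
The second differs from $\Ex\,\ee(yx)$ by at most $2\pi|y|/N_0$, which is at most $1/(2H^2)$ by \eqref{eq:sizes}. Hence
\begin{equation}\label{eq:prod}
\prod_{i=0}^{d-1}\kappa_i\ge\frac1{2H^2},\qquad\mbox{where }\kappa_i=|\Ex\,\ee(\xi_{i+1}y/p^{i+1})|.
\end{equation}
For $0\le i\le d$, let $y_i$ be a residue of $y$ modulo $p^i$ of least absolute value, and let $y_{d+1}=y$. Put $c_i=(y_{i+1}-y_i)/p^i\in\Z$. Then $y=\sum_{i=0}^dc_ip^i$ and $|c_d|\le H^2/\tau+1$. For $i<d$ we have $|c_i|\le p\|y/p^{i+1}\|+1/2$, and so
\[
\|y/p^{i+1}\|\ge|c_i|/(2p).
\]
Let $i<d$ and $c_i\ne0$. Under (I), summing a geometric series gives
\[
\kappa_i\le1-\tau+\frac{\tau}{p\sin(\pi/2p)}\le1-\tau+\frac{\tau}{\sqrt2}\le1-\frac\tau4.
\]
By \eqref{eq:prod}, $t\le1+4\tau^{-1}\log(2H^2)$. Also $|c_i|\le p$ for $i<d$. Under (II) we get $\kappa_i\le1/(\tau|c_i|)$, so $|c_i|\le2H^2/\tau$. In both cases the stated bounds on $t$ and $\Gamma$ follow.

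{\it Step 4: Some congruence is nontrivial.} Suppose that $y=\pm mp^i$ with $i\in\Z$. Then $p^j\equiv\pm p^i$ modulo $N'=N_0/\gcd(N_0,m)$, and $N'\ge N/W^2$. By hypothesis the sign is $+$. By Step~1, $j\equiv i\pmod{f_0}$. So $i$ determines $j$, and $i\notin[0,d]$. On the other hand, $1/H\le p^i\le H^2p^d/\tau$ by \eqref{eq:y}. This leaves at most $\log_p(H^3/\tau)<\gamma/2\le|J|$ values of $i$. Hence some $j\in J$ is not of this kind.
\qed

\subsection{Proofs of Theorems~\ref{thm:struct} and \ref{thm:div}}\mbox{}
\vspace{0.2cm}

\noindent{\bf Proof of Theorem~\ref{thm:struct}:}
We apply Lemma~\ref{lem:res} to the congruence of Proposition~\ref{prop:sparse}. Its exponents are $j$ and the $t$ indices $i$ with $c_i\ne0$.

Assume (I), and let $Q=\lceil1/\delta\rceil$. By Dirichlet's theorem on simultaneous approximation, there is a positive integer $M_1\le Q^{t+1}$ such that $\|M_1Qs/f\|\le1/Q$ for each of these $t+1$ exponents $s$. Put $M=QM_1$. Then $M\ge1/\delta$, and
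\[
\log M\le(t+2)\log Q\ll\frac{\log N}{\log W}\Big(\log\frac1\delta\Big)^2.
\]
For $C_1$ large, this gives $28M^6\le f$. Hence $U^2\le p^{14M^5}\le p^{f/(2M)}\le P\le W$. Also $\Gamma\ll pM^3$ and $W\ge p^{f/M}$, so $\Gamma^Mp^{4Mr}\le p^{O(M^2)}\le W$ since $f$ is large.

Assume (II), and put $M=f$. Then $r=0$, $P=p$, and the exponents are approximated with no error. For $C_2$ large, $\Gamma^M\le W$ and $U^2=2^{14f^4}\le\min(p,W)$.

In both cases \eqref{eq:U} holds, and Lemma~\ref{lem:res} gives a divisor $g$ of $F$ with $\gcd(N_0,g(P))\ge N_0/W^3\ge N/W^4$. Let $\nu$ and $\nu_i$ be the integers nearest to $Mj/f$ and $Mi/f$, and put
\[
B(x)=\sum_{i:\,c_i\ne0}c_ip^{i-\nu_if/M}x^{\nu_i}\in\R[x].
\]
Then $B(q^{1/M})=y\ne0$ and $\deg B\le Md/f+\delta$. By Lemma~\ref{lem:res}~(2),
\[
|B(\zeta)|=mp^{j-\nu f/M}\quad\mbox{for each root $\varrho\zeta$ of }g.
\]
Suppose that $\deg g>2\deg B$. By Lemma~\ref{lem:poly}~(1), $B$ is a monomial with coefficient $\pm mp^{j-\nu f/M}$. Then $y/m=\pm p^\rho$ with $\rho$ rational. As $y/m$ is rational, $\rho$ is an integer, contrary to Proposition~\ref{prop:sparse}. Hence $\deg g\le2\deg B$, and
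\[
P^{\deg g}\le q^{2\deg B/M}\le p^{2d}q^{2\delta}\le n^2W^4.
\]
This completes the proof.
\qed
\vspace{0.3cm}

The leading coefficient of $g$ divides $p^r$ and its roots lie in the unit disc. So
\begin{equation}\label{eq:g}
\|g\|_1\le2^Mp^r\le(2p^r)^M\qquad\mbox{and}\qquad0<|g(P)|\le UP^{\deg g}.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm:div}:}
Suppose that (1) and (2) both fail, and take $W=q^{\varepsilon/9}$. By Lemma~\ref{lem:X}, $|X|\le h=f-2\theta$. Since $N>n^2W^9$, \eqref{eq:W} holds. Condition (I) holds if $f$ is large in terms of $\varepsilon$. For the remaining values of $f$, condition (II) holds once $q$ is large. Now Theorem~\ref{thm:struct} and \eqref{eq:g} give $N\le W^4|g(P)|\le n^2W^9$, a contradiction.
\qed

\section{Nonexistence of exceptional pairs with large $N$: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $(q,N)$ is exceptional, and $\theta,h,n,\ell,\lambda$ are as in Lemma~\ref{lem:para}. The idea is to lift the congruence $\ell\equiv\pm p^\theta\pmod N$ to a congruence between polynomials modulo $g$.

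\begin{proposition}\label{prop:pade}
There is no $W>1$ which satisfies $W^{15}\le\min(\ell,\lambda)$ and one of the conditions {\em (I)}, {\em (II)}.
\end{proposition}
\pro
Suppose that there is such a $W$. By Lemma~\ref{lem:X}, $|X|\le h$. By Lemma~\ref{lem:para}~(1), $N>n\ell\ge nW^3$ and $\sqrt n>W^2$. In view of Lemma~\ref{lem:para}~(4), Theorem~\ref{thm:struct} applies. Let $M$, $g$ and $U$ be as in that theorem, and put
\[
D=\deg g,\qquad N_1=\gcd(N,g(P)),\qquad\Pi=2p^r.
\]
Thus $U=\Pi^{7M^4}$ and $2U<\min(P,W)$. Every nonzero $T\in\Z[x]$ with $\|T\|_1\le U$ therefore satisfies
\begin{equation}\label{eq:value}
\tfrac12P^{\deg T}\le|T(P)|\le UP^{\deg T}.
\end{equation}

Write $\theta+w=vu$ with $0\le w<u$. Since $\theta<f/2\le Mu$, we have $0\le v\le M$. Also $p^w\le P/p\le W$. By Lemma~\ref{lem:para}~(2), one of the integers $\ell'=\pm\ell p^w$ satisfies
\begin{equation}\label{eq:ell}
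\ell'\equiv P^v\pmod N,\qquad|\ell'|\le\ell W.
\end{equation}
Let $b$ be the integer with $P^b\le N_1/W<P^{b+1}$. By \eqref{eq:struct} and \eqref{eq:g}, $1\le N_1/W<P^D$. Hence $0\le b<D$.

{\it Step 1: A Pad\'e approximation.} Consider the list of $D+1$ monomials
\[
x^v,x^{v+1},\ldots,x^{v+D-1-b};\quad1,x,\ldots,x^b.
\]
Their degrees are less than $D+M$. Multiply them by the $M$th power of the leading coefficient of $g$ and reduce modulo $g$. By Lemma~\ref{lem:poly}~(2) and \eqref{eq:g}, we obtain $D+1$ integer polynomials of degree less than $D$ and norm at most $\Pi^{2M^2}$. By Cramer's rule, they satisfy a nontrivial linear relation with integer coefficients of absolute value at most $\Pi^{2M^3}$. Hence there are $A,E\in\Z[x]$, not both zero, such that
\begin{equation}\label{eq:pade}
g\,|\,(x^vA-E),\qquad\deg A\le D-1-b,\qquad\deg E\le b,
\end{equation}
and $\|A\|_1,\|E\|_1\le\Pi^{3M^3}$. Since $b<D$, we have $A\ne0$. Since $g$ is primitive, the divisibility holds in $\Z[x]$.

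{\it Step 2: The approximation is exact at $P$.} By \eqref{eq:ell} and \eqref{eq:pade},
\[
\ell'A(P)\equiv E(P)\pmod{N_1}.
\]
We have $|E(P)|\le UP^b\le UN_1/W<N_1/2$. By \eqref{eq:struct}, $N_1^2\ge n^2\ell^2W^{-8}\ge n^2\ell W^7$, and so
\[
|\ell'A(P)|\le\ell W\cdot\frac{UP^D}{P^{b+1}}\le\frac{Un^2\ell W^6}{N_1}<\frac{N_1}2.
\]
Therefore $\ell'A(P)=E(P)$.

{\it Step 3: $A$ divides $E$.} Let $c$ be the $M$th power of the leading coefficient of $A$. By Lemma~\ref{lem:poly}~(2), $cE=AS+R$, where $\deg R<\deg A$ and $|c|,\|S\|_1,\|R\|_1\le U$. By Step~2, $A(P)$ divides $R(P)$. If $R\ne0$, then \eqref{eq:value} gives $0<|R(P)|<|A(P)|$, which is impossible. So $R=0$ and
\[
S(P)=c\ell'.
\]

{\it Step 4: $S$ is a monomial.} By \eqref{eq:value}, $P^{\deg S}\le2U\ell W\le\ell W^2$. Since $N>\lambda\ell^2\ge W^{15}\ell^2$,
\[
P^{2\deg S}\le\ell^2W^4\le N/W^{11}\le N_1/W<P^{b+1}.
\]
Thus $2\deg S\le b$. By \eqref{eq:pade}, $g$ divides $A\cdot(cx^v-S)$. At least $D-\deg A\ge b+1$ of the roots $\varrho\zeta$ of $g$ are not roots of $A$, and each of these satisfies $|S(\varrho\zeta)|=|c|\varrho^v$. By Lemma~\ref{lem:poly}~(1), $S(\varrho x)=\pm c\varrho^vx^i$ for some $i$.

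It follows that $\ell'=\pm\varrho^{v-i}P^i$. So $\ell^M$ is a power of $p$, and hence so is $\ell$. This contradicts Lemma~\ref{lem:para}~(3).
\qed
\vspace{0.3cm}

\noindent{\bf Proof of Theorem~\ref{thm:main}:}
We may assume that $K=\max(3,\lceil\log q/\log N\rceil)$. Then $q^{1/K}\le N\le q^{3/K}$.

First let $W=q^{1/(960K^2)}$, so that $\log N/\log W\le2880K$. There is an absolute constant $C_3$ such that $\log f\ge C_3K(\log K)^2$ implies both (I) and $f\ge2^{12}K^3$. In that case $W^{15}\le\min(\ell,\lambda)$ by Proposition~\ref{prop:large}~(2), contrary to Proposition~\ref{prop:pade}. Hence
\[
\log f<C_3K(\log K)^2.
\]
Next let $W=p^{1/(30K)}$. By Proposition~\ref{prop:large}~(1), $W^{15}\le\min(\ell,\lambda)$. By Proposition~\ref{prop:pade}, condition (II) fails, that is,
\[
\log p<30K(2f)^{C_2}.
\]
Since $\log q=f\log p$, the two inequalities give $\log\log q\ll K(\log K)^2$.
\qed

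\section{Concluding Remarks}\label{sec:conclu}

We have shown that Conjecture~\ref{conj:SW} has at most finitely many counterexamples with $N\ge q^\varepsilon$. We have not proved the whole conjecture, nor that the set of all exceptional pairs is finite. By Theorems~\ref{thm:main} and \ref{thm:small}, an infinite family of exceptional pairs would have to lie in the range
\begin{equation}\label{eq:range}
(\log q)^{1/4}\ll\log N\ll\log q\cdot\frac{(\log\log\log q)^2}{\log\log q}.
\end{equation}
The upper limit comes from simultaneous approximation. With $K=\log q/\log N$, the congruence of Proposition~\ref{prop:sparse} has $t\ll K\log K$ terms, and our use of Lemma~\ref{lem:res} needs $f\ge K^{O(t)}$.

\begin{problem}
Show that only finitely many exceptional pairs lie in the range \eqref{eq:range}.
\end{problem}

\begin{problem}
Reduce the constant in Theorem~\ref{thm:main} far enough to list all exceptional pairs with, say, $N\ge q^{1/10}$.
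\end{problem}

\begin{problem}
Use Theorem~\ref{thm:struct} to classify the Gauss periods of order $N\ge q^\varepsilon$ which take three values in arithmetic progression, such as those used in \cite{M18,MX}.
\end{problem}

\end{document}
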